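# A short proof of Dimock's cluster expansion for QED on the 3-torus

Claude

*Autonomous unpublished manuscript*

**Abstract.** The main theorem of Dimock's *Quantum electrodynamics on the 3-torus I* is a cluster expansion for a boson–fermion Gaussian integral with small-field cutoffs and a large-field boundary. We derive it from one crude upper bound on the integral at complex decoupling parameters. The integrand is never expanded or differentiated, and no convergence theorem for cluster expansions is quoted. The cutoff need only be measurable. Dimock's second theorem, on perturbation theory, follows as a corollary.

## 1. The theorem and its history

### 1.1 Setting

We follow [D]. The lattice is $(\mathbb Z/\ell\mathbb Z)^3$, where $\ell=L^{N+M}$ and $L$ is odd. The charge $\mathsf e$ and the masses $m,\mu$ are fixed. Put
$$e_0=L^{-N/2}\mathsf e,\quad m_0=L^{-N}m,\quad \mu_0=L^{-N}\mu,\quad r_0=(\log e_0^{-1})^r,\quad p_0=(\log e_0^{-1})^p,$$
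with $2\le r<p$. Thus "$e_0$ small" means "$N$ large". The scales $M_0\ll M_1\ll R_0$ are powers of $L$, and $R_0\ge r_0$. Constants $O(1)$ may depend on $L,M_0,M_1,\mu$ and other fixed parameters, but not on $N,M,\mathsf e,m$, the regions or the fields.

A *block* $\square$ is a cube of the $M_1$-partition. For a set $X$ of blocks, $|X|$ is its number of blocks. The set $X^+$ consists of the blocks that lie in or touch $X$, so $|X^+|\le27|X|$. Sets $X,Y$ are *separated* if $X^+\cap Y=\emptyset$. A *polymer* is a nonempty connected set of blocks.

A prime on a union of $R_0$-cubes removes a boundary layer of such cubes. We are given such unions $\Omega$ and $\tilde\Lambda\subset\Omega''$, and we set $\Lambda=\tilde\Lambda''$.

On a Grassmann algebra we use Dimock's submultiplicative norm $\|\sum_Ic_I\xi^I\|_h=\sum_I|c_I|h^{|I|}$.

**The Gaussian integral.** Let $Q(A)$ be the gauge-covariant average over $L$-cubes, and let $Q=Q(0)$. Let $D(A)=\gamma\cdot\nabla_A^{\rm sym}-\frac12r_W\Delta_A$ be the Wilson–Dirac operator, with $0<r_W\le1$. For a fixed $a>0$ put
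$$\Delta^\#=-\Delta+\mu_0^2+aL^{-2}Q^*Q,\qquad D^\#=D(\tilde A)+m_0+aL^{-1}Q(\tilde A)^*Q(\tilde A).$$
Write $C_S,\Gamma_S$ for the inverses of the restrictions of these operators to a region $S$, omitting $S$ for the whole torus. The superscript "loc" means that, in the walk expansion of the $(x,y)$ entry, we keep only walks that stay within $r_0/2$ of $x$ and $y$. This expansion is recalled in §4.1.

Let $\langle\cdot\rangle$ be the Gaussian integral over $A_0,\Psi_0,\bar\Psi_0$ in $\Lambda$ with covariances $C_\Lambda,\Gamma_\Lambda$ and means
$$-C_\Lambda\Delta^\#1_{\Lambda^c}A_0,\qquad-\Gamma_\Lambda D^\#1_{\Lambda^c}\Psi_0,\qquad-\bar\Psi_01_{\Lambda^c}D^\#\Gamma_\Lambda. \tag{1}$$
The other external fields are:

- the block fields $A,\Psi$;
- real background fields $\tilde A,A^+$, which agree on $\Omega''$;
- the dressed field $\tilde\Psi=1_{\tilde\Lambda'}aL^{-1}\Gamma^{\rm loc}Q(\tilde A)^*\Psi$.

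Conjugate fermion fields are understood throughout. The fluctuation integral is
$$\tilde\Xi_\Lambda=\frac{\langle\chi^*e^{-V-W}\rangle}{\langle e^{-W}\rangle},\qquad\chi^*=\prod_{x\in\Lambda}\chi\Big(\frac{|A_0(x)|}{2C_1p_0}\Big).$$
Here $0\le\chi\le1$, with $\chi=1$ on $[0,\frac12]$ and $\chi=0$ on $[1,\infty)$.

**The interaction.** For a gauge field $\mathcal A$ put
$$\mathcal S(\mathcal A)=aL^{-1}\big(\bar\Psi-Q(-\mathcal A)\bar\Psi_0,\Psi-Q(\mathcal A)\Psi_0\big)+(\bar\Psi_0,D(\mathcal A)\Psi_0).$$
Then $V$ is
$$\mathcal S(A^++1_{\Omega''}A_0)-\mathcal S(A^+)+\sum_x\big({:}\bar\Psi_0(x)\,\delta m_0\Psi_0(x){:}+\delta\mathcal E_0\big),$$
evaluated at $\Psi_0+\tilde\Psi$. Here $\delta\mathcal E_0=O(e_0^2)$, and $\delta m_0$ is the one-loop counterterm, recalled in §4.3.

The term $W$ is the error made by translating the fields with local rather than exact propagators. By the definitions of $W_1,\dots,W_5$ in [D, §§3.2, 3.5], it has the form
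$$W=(A_0,w_1A)+(A,w_2A)+(\bar\Psi_0,w_3\Psi)+(\bar\Psi,w_4\Psi_0)+(\bar\Psi,w_5\Psi), \tag{2}$$
with all fields restricted to $\Omega$. Each $w_i$ is a fixed finite sum of products of propagators (exact or local) and bounded operators of range $O(L)$. Each product contains a factor $C-C^{\rm loc}$ or $\Gamma_{\tilde\Lambda}-\Gamma^{\rm loc}_{\tilde\Lambda}$. We allow any $W$ of this form.

**Theorem A** ([D, Theorem 1]). *Fix $\kappa,h_1>0$. Take $M_0$ large, then $M_1$ large, then $e_0$ small. Suppose $|A|\le O(\mu_0^{-1}p_0)$ on $\Omega$ and $|A_0|\le O(p_0)$ on $\Omega\setminus\Lambda$. Then*
$$\tilde\Xi_\Lambda=\sum_{\Theta\subset\Lambda'}\mathcal T(\Theta^c)\exp\Big(\sum_{X\subset\Theta}\tilde E(X)\Big),$$
*where $X$ runs over polymers and the following hold.*

1. *$\tilde E(X)$ depends only on $\tilde\Psi,\Psi,\tilde A,A$ in $X$, and $\|\tilde E(X)\|_{h_1}\le O(e_0p_0)\,e^{-\kappa|X|}$.*
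2. *In the sum, every component $Y$ of $\Theta^c$ contains a component of $\Lambda^c$. Moreover $\mathcal T(\Theta^c)=\prod_Y\mathcal T(Y)$, where $\mathcal T(Y)$ depends only on fields in $Y$ and*
$$\|\mathcal T(Y)\|_{h_1}\le e^{27(\kappa+5)|Y\setminus\Lambda'|}\,e^{-\kappa|Y\cap\Lambda'|}.$$

**Two conventions.** The Dirac operator displayed in [D, §2.1] has a Wilson term of the opposite sign, with diagonal coefficient $3r_W/2$ in place of $3r_W$. I read these as misprints and use the standard operator, as Dimock does in [D3]. The choice enters only through the local inverse bound (10) and the free propagator bound (12), both of which [D] also requires.

Also, the proof of [D, Lemma 5] recalls the second term of (2) with $A_0$ in place of $A$. I follow the definition.

### 1.2 Previous proofs

Dimock's proof [D, §4.3] has five parts and four internal lemmas. It makes three successive expansions: of the interaction, of the cutoff and of the covariance. The bosonic integral is not treated as analytic in the decoupling parameters, so its derivatives are computed by Gaussian integration by parts. This requires bounds on all derivatives of $\chi$, analyticity of the interaction in $A_0$, sums over partitions, and control of local factorials. A quoted tree-graph argument then gives the logarithm.

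The simplest alternative I know is Bałaban's ultralocal method, used in Dimock's later work [D2, D3, D4]. It writes the field as $C^{1/2}$ applied to white noise and relocalizes the interaction by an expansion of $C^{1/2}$. It then performs a Mayer expansion and exponentiates. The cutoffs are placed on the white noise, so it does not directly cover the integral above. Forest formulas [AR] can handle sharp cutoffs [Lo], but they again differentiate the integrand.

### 1.3 What is new

The proof below has two steps.

- A factorizing holomorphic function with an exponential upper bound has the required expansion, boundary terms included (§2).
- The whole fluctuation integral, with its cutoff and conditional means, extends to such a function. The upper bound is a single Gaussian integral (§3).

These two sections replace all of [D, §4.3], together with the exponentiation theorem quoted there. They use no Mayer expansion of the interaction, no sum over large-field sets, no field derivatives and no sums over graphs or partitions.

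Section 4 checks the hypotheses from the definitions, so no lemma of [D] is used. Two assumptions of [D] turn out to be unnecessary: the smoothness of $\chi$ and the bound on $\partial A$.

The individual tools are known. Walk expansions and decoupling parameters come from [B1, BOS, D]. Complex decoupling parameters inside Gaussian measures occur in [B2], and recently in [G, Lemma 7]. Inclusion–exclusion with the Schwarz lemma is used by Yarotsky [Y] for quantum lattice systems. The induction on ratios and the Möbius inversion of the logarithm follow [KP, Do, MS]. The contribution here is to arrange these tools so that one estimate suffices.

## 2. An upper bound implies a cluster expansion

Fix a set $B$ of blocks and put $R=e^{27(\kappa+5)}$. Let $\mathcal D$ be the set of $s=(s_\square)$ such that
$$s_\square\in\{0,1\}\quad(\square\in B),\qquad s_\square\in\mathbb C,\ |s_\square|\le R\quad(\square\notin B).$$
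"Holomorphic" on a closed polydisc means continuous there and holomorphic inside.

**Proposition 1.** *Let $F$ map $\mathcal D$ to a finite-dimensional commutative Banach algebra with $\|1\|=1$, and let it be holomorphic in the variables off $B$. Suppose that*

- **(F1)** *$F(0)=1$, and $F(s+s')=F(s)F(s')$ when $s,s'$ have separated supports;*
- **(F2)** *$\|F(s)\|\le e^{3|\operatorname{supp}s|}$.*

*Then*
$$F(\mathbf 1)=\sum_{\Theta\subset B^c}\ \prod_Y\mathcal T(Y)\ \exp\Big(\sum_{X\subset\Theta}\tilde E(X)\Big). \tag{3}$$
*Here $X$ runs over polymers, and $Y$ runs over the components of $\Theta^c$, each of which must contain a component of $B$. The terms satisfy*
$$\|\tilde E(X)\|\le e^{-\kappa|X|},\qquad\|\mathcal T(Y)\|\le R^{|Y\cap B|}e^{-\kappa|Y|}. \tag{4}$$
*They are built only from the values $F(s)$ with $s$ supported in $X$, respectively $Y$. If $F$ is holomorphic in further parameters, so is $\tilde E$.*

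**Proof.** For a function $f$ of $s$ and a set $Z$ of blocks, put
$$\partial_Zf(s)=\sum_{U\subset Z}(-1)^{|Z\setminus U|}f(s1_U),\qquad\text{so that}\qquad f(s1_U)=\sum_{Z\subset U}\partial_Zf(s).$$
If $f$ is holomorphic in one variable $|z|\le\rho$, the Schwarz lemma gives
$$\|f(z)-f(0)\|\le2(|z|/\rho)\sup\|f\|. \tag{5}$$

Let $K_s(Z)=\partial_ZF(s)$. By (F1), $K_s$ is multiplicative over separated sets. Apply (5) in each variable of $Z\setminus B$, and the triangle inequality in each variable of $Z\cap B$. With (F2) this gives
$$\|K_s(Z)\|\le e^{4|Z|}\prod_{\square\in Z\setminus B}\frac{|s_\square|}R. \tag{6}$$

*The logarithm.* Let $s$ vanish on $B$ and satisfy $|s_\square|\le\sigma:=e^{\kappa+2}$. Write $F_U=F(s1_U)$. We show by induction on $|U|$ that $F_U$ is invertible and
$$\|F_U/F_{U\setminus\square}-1\|\le\tfrac12\qquad(\square\in U). \tag{7}$$
Sort the terms of $F_U=\sum_{Z\subset U}K_s(Z)$ by the component containing $\square$:
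$$F_U=F_{U\setminus\square}+\sum_{\text{polymers }Z:\ \square\in Z\subset U}K_s(Z)\,F_{U\setminus Z^+}.$$
By induction, $\|F_{U\setminus Z^+}/F_{U\setminus\square}\|\le2^{27|Z|}$. At most $26^{2n}$ polymers of size $n$ contain $\square$, since each is traced by a walk around a spanning tree. As $2^{27}e^4\sigma/R\le e^{-8}$, the left side of (7) is at most $\sum_{n\ge1}26^{2n}e^{-8n}<\frac12$. This proves (7).

Add the blocks in a fixed order, and sum the power-series logarithms of the ratios in (7). This defines a holomorphic $\log F(s)$ on the polydisc of radius $\sigma$, with $\|\log F(s)\|\le|\operatorname{supp}s|$. It is the unique continuous logarithm vanishing at $0$. Hence it is additive over separated supports.

For $X\subset B^c$ define $\tilde E(X)=\partial_X\log F(1_X)$. By additivity this vanishes unless $X$ is a polymer. By inversion and (5),
$$F(1_\Theta)=\exp\sum_{X\subset\Theta}\tilde E(X)\quad(\Theta\subset B^c),\qquad\|\tilde E(X)\|\le|X|(2/\sigma)^{|X|}\le e^{-\kappa|X|}.$$

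*The boundary.* Write $K=K_{\mathbf 1}$. Call a set *anchored* if each of its components meets $B$. Every set is uniquely the union of an anchored set $Z$ and an arbitrary subset of $\Theta(Z)=(B\cup Z^+)^c$. Since $F(\mathbf 1)$ is the sum of $K$ over all sets,
$$F(\mathbf 1)=\sum_{Z\text{ anchored}}K(Z)\,F(1_{\Theta(Z)}).$$
Group the terms according to $\Theta(Z)$, and define
$$\mathcal T(Y)=\sum_{Z\text{ anchored}:\ (Y\cap B)\cup Z^+=Y}K(Z).$$
The condition $B\cup Z^+=\Theta^c$ splits over the components of $\Theta^c$, and so does $K(Z)$. Each such component meets $B$, and hence contains a component of $B$. This proves (3).

The sum defining $\mathcal T(Y)$ has at most $2^{|Y|}$ terms, and in each of them $|Y|\le27(|Y\cap B|+|Z\setminus B|)$. So (6) gives
$$\|\mathcal T(Y)\|\le e^{5|Y|}R^{|Y\cap B|-|Y|/27}=R^{|Y\cap B|}e^{-\kappa|Y|}.$$
The last two assertions of the proposition are clear from the construction. ∎

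## 3. The upper bound for Gaussian integrals

Let each block carry at most $\nu$ real integration variables $\phi$, where $\nu\ge1$. Let it also carry finitely many Grassmann integration variables $\psi,\bar\psi$, external Grassmann generators $\eta$, and external parameters. We write $|\phi_X|$ for the Euclidean norm of the real variables in $X$.

A *local family* $(f_X)$ is indexed by polymers, and $f_X$ involves only variables, parameters and matrix indices belonging to $X$. Put
$$[f]_\rho=\max_\square\sum_{X\ni\square}\rho^{|X|}\|f_X\|,\qquad[f]=[f]_R.$$
In this definition the norm of a vector or matrix is the sum of the absolute values of its entries.

If $|c_X|\le R^{|X|}$, all absolute row and column sums of a matrix $\sum c_Xf_X$ are at most $[f]$. Its operator norm is therefore at most $[f]$ as well.

Consider
$$\Xi=\int e^{\sum_XE_X}\prod_\square\chi_\square(\phi_\square)\ d\mu_{\Gamma,\beta\eta}(\psi,\bar\psi)\,d\mu_{C,\alpha}(\phi).$$
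The subscripts give the covariance and the mean. They are sums of local families:
$$C=C^0+\sum C_X,\qquad\alpha=\sum\alpha_X,\qquad\Gamma=\sum\Gamma_X,\qquad\beta=\sum\beta_X.$$
The family $(E_X)$ is local and even. Both $E_X$ and $\chi_\square$ are measurable in $\phi$.

**Theorem B.** *Let $b,g\ge1$ and $0<\epsilon\le1$. Put $\delta=(20b\nu)^{-1}$ and $h=g(1+h_1)$. Assume:*

- **(H1)** *$C^0$ and all $C_X$ are real symmetric, $b^{-1}\le C\le b$, and $[(C_X)]\le\delta/2$. The matrix $C^0$ is independent of the external parameters and does not couple separated blocks. The $\alpha_X$ are real, and $[(\alpha_X)_{X\not\subset B}]\le\delta$.*
- **(H2)** *$[\Gamma]\le g$ and $[\beta]\le g$.*
- **(H3)** *$\|E_X\|_h\le\epsilon_X(1+\delta|\phi_{X\setminus B}|^2)$, for constants $\epsilon_X$ with $[(\epsilon_X)]\le\epsilon$.*
- **(H4)** *$|\chi_\square|\le1$ on $B$, and $R|\chi_\square-1|\le\epsilon\,e^{\delta|\phi_\square|^2}$ off $B$.*

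*Then $\Xi$ has the expansion (3). In the norm $\|\cdot\|_{h_1}$ the terms obey (4), and in fact $\|\tilde E(X)\|_{h_1}\le\epsilon\,e^{-\kappa|X|}$. They involve only external generators and parameters in $X$, respectively $Y$.*

**Proof.** For a complex symmetric $G$ with $\operatorname{Re}G>0$ and a complex vector $v$, let $\mu_{G,v}$ be the complex measure with density
$$\det(2\pi G)^{-1/2}\exp\big(-\tfrac12(\phi-v)\cdot G^{-1}(\phi-v)\big).$$
The square root is continued from real $G$. The Fourier transform is $e^{ik\cdot v-k\cdot Gk/2}$. Hence the measure has mass one, its marginals are obtained by restricting $G$ and $v$, and it factorizes when $G$ is block diagonal.

The Grassmann Gaussian integral has the same three properties. It is defined for every covariance by the determinant formula for its moments.

For $s\in\mathcal D$ put $s^X=\prod_{\square\in X}s_\square$. Define $C(s),\alpha(s),\Gamma(s),\beta(s),E(s)$ by multiplying each term with index $X$ by $s^X$. The matrix $C^0$ is left unchanged. By (H1), $\|C(s)-C\|\le\delta$ in operator norm, so $\operatorname{Re}C(s)>0$. Set
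$$F(s)=\int e^{E(s)}\prod_\square\big(1+s_\square(\chi_\square-1)\big)\ d\mu_{\Gamma(s),\beta(s)\eta}\,d\mu_{C(s),\alpha(s)}.$$
This takes values in the even algebra generated by $\eta$, which is commutative, and $F(\mathbf 1)=\Xi$. Convergence is shown below.

The integrand involves only variables in $\operatorname{supp}s$. If $s^X\ne0$, then $X$ lies in a single component of $\operatorname{supp}s$. The matrix $C^0$ does not couple different components either. Passing to marginals therefore gives (F1). It also shows that $F(s)$ involves only external data in $\operatorname{supp}s$.

To prove (F2), fix any set of blocks $U\supset\operatorname{supp}s$.

*Fermions.* A determinant is bounded by the product of its absolute row sums, so a $k\times k$ minor of $\Gamma(s)$ is at most $g^k$ in modulus. When a monomial is integrated, each integration variable is either contracted, at cost at most $g$, or replaced by its mean, at cost at most $gh_1$. Thus Grassmann integration is a contraction from $\|\cdot\|_h$ to $\|\cdot\|_{h_1}$.

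By (H3), $\|E(s)\|_h\le|U|+\delta|\phi_{U\setminus B}|^2$. By (H4), each cutoff factor has modulus at most $1$ on $B$ and at most $2e^{\delta|\phi_\square|^2}$ off $B$. After the Grassmann integration, the integrand therefore has norm at most
$$(2e)^{|U|}\exp\big(2\delta|\phi_{U\setminus B}|^2\big). \tag{8}$$

*Bosons.* Write $\alpha(s)=\alpha^B+\alpha'$, where $\alpha^B=\sum_{X\subset B}s^X\alpha_X$. The vector $\alpha^B$ is real and supported in $B$, while $|\alpha'|^2\le\delta^2|U|$.

Let $C_{UU}$ be the submatrix of $C$ on $U$. Substitute $\phi_U=\alpha^B+C_{UU}^{1/2}x$, where $x\in\mathbb R^n$ and $n\le\nu|U|$. Put $\theta=b\delta=1/(20\nu)$. In the variable $x$ the measure has covariance $1+H$ and mean $v$, with
$$\|H\|\le\theta,\qquad|v|^2\le\theta\delta|U|,\qquad\delta|\phi_{U\setminus B}|^2\le\theta|x|^2.$$
Since $\|(1+H)^{-1}-1\|\le2\theta$,
$$\begin{aligned}\operatorname{Re}\,(x-v)\cdot(1+H)^{-1}(x-v)&\ge|x|^2-2|x||v|-|v|^2-2\theta|x-v|^2\\&\ge(1-5\theta)|x|^2-2|v|^2/\theta.\end{aligned}$$
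Also $|\det(1+H)|\ge(1-\theta)^n$. Hence
$$\int e^{2\theta|x|^2}\,|d\mu_{1+H,v}|\le\big((1-\theta)(1-9\theta)\big)^{-n/2}e^{\delta|U|}\le e^{10\theta n+\delta|U|}\le e^{|U|}. \tag{9}$$

When $U$ is the set of all blocks, these estimates give an integrable majorant that is independent of the variables $s_\square$ off $B$. So the integral converges and $F$ is holomorphic. When $U=\operatorname{supp}s$, (8) and (9) give (F2). Proposition 1 now applies.

*The factor $\epsilon$.* Replace $E_X$ by $zE_X$, and off $B$ replace $\chi_\square$ by $1+z(\chi_\square-1)$. For $|z|\le1/\epsilon$ the hypotheses hold with $1$ in place of $\epsilon$. Thus $\tilde E(X)$ is holomorphic on this disc and bounded by $e^{-\kappa|X|}$. It vanishes at $z=0$, because then $F(s)=1$ for $s$ supported off $B$. The Schwarz lemma at $z=1$ gives the factor $\epsilon$. ∎

## 4. Proof of Theorem A

It remains to check (H1)–(H4) for QED. This section corresponds to the preparatory lemmas and Appendix A of [D].

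Take $B=(\Lambda')^c$, $\phi=A_0|_\Lambda$, $\psi=\Psi_0|_\Lambda$ and $\nu=3M_1^3$. Until the last paragraph of this section, regard $\Psi$, $\tilde\Psi$ and $\Psi_0|_{\Lambda^c}$ as independent external generators. Constants $c$ do not depend on $M_0$ or $M_1$. Constants $c'$ do not depend on $M_1$.

### 4.1 Propagators

Transport a spinor $f$ to the centre $y$ of an $L$-cube, along the paths defining $Q(\tilde A)$. Each transported value differs from $f(y)$ by at most $\sum|\nabla_{\tilde A}f|$, where the sum is over the bonds of the cube. The average of the transported values is $Q(\tilde A)f(y)$. So, on that cube,
$$|f(x)|\le|Q(\tilde A)f(y)|+2\sum|\nabla_{\tilde A}f|.$$
The operator $\gamma\cdot\nabla^{\rm sym}_{\tilde A}$ is anti-Hermitian. Hence, for small $m_0$,
$$\operatorname{Re}(f,D^\#f)=\tfrac12r_W\|\nabla_{\tilde A}f\|^2+m_0\|f\|^2+aL^{-1}\|Q(\tilde A)f\|^2\ge c^{-1}\|f\|^2.$$
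Likewise $c^{-1}\le\Delta^\#\le c$. Let $T$ be $\Delta^\#$ or $D^\#$, and let $T_S=1_ST1_S$. Then for every set $S$ of sites,
$$\|T_S^{-1}\|\le c. \tag{10}$$
In particular we can fix $b$, independent of $M_0$ and $M_1$, such that $2/b\le C_S\le b/2$.

We now recall the walk expansion of [B1, BOS]. For $j$ in the $M_0$-lattice let $\mathcal O_j=\{x:|x-j|_\infty\le M_0\}$. Choose functions $u_j$ with $\sum u_j^2=1$, supported in $|x-j|_\infty\le\frac23M_0$, and with Lipschitz constant $c/M_0$. With $G_j=T_{S\cap\mathcal O_j}^{-1}$,
$$T_S\sum_ju_jG_ju_j=1-\sum_j[u_j,T_S]G_ju_j,\qquad\|[u_j,T_S]\|\le c/M_0.$$
The Neumann series gives
$$T_S^{-1}=\sum_\omega G_\omega,\qquad G_\omega=u_{j_0}G_{j_0}u_{j_0}\prod_{i=1}^n[u_{j_i},T_S]G_{j_i}u_{j_i}.$$
The sum is over walks $\omega=(j_0,\dots,j_n)$ whose successive points are equal or adjacent. By (10), $\|G_\omega\|\le c(c/M_0)^n$. Fix $M_0$ so large that $27c/M_0\le e^{-2}$. The series then converges.

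Assign $G_\omega$ to the polymer $X(\omega)$ formed by the blocks that meet $\bigcup_i\mathcal O_{j_i}$. This gives a local family. Any $M_1/M_0-2$ successive cubes of a walk meet at most $8$ blocks. Therefore $|X(\omega)|\le8+16nM_0/M_1$.

Given $\rho\ge1$, take $M_1$ so large that $\rho^{16M_0/M_1}\le e$. At most $c'M_1^3(n+1)27^n$ walks of $n$ steps have a given block in $X(\omega)$. So the part of the family that comes from walks with at least $k$ steps satisfies
$$[G^{\ge k}]_\rho\le c'\rho^8M_1^3\sum_{n\ge k}(n+1)e^{-n}\le c'\rho^8M_1^3e^{-k/2}. \tag{11}$$
Deleting matrix entries preserves this bound, so it also holds for the local propagators.

### 4.2 Hypotheses (H1) and (H2)

Let $C^0$ be the symmetrized sum of those terms of $C_\Lambda$ with $(n+2)M_0\le M_1$. It does not couple separated blocks. Let $(C_X)$ be the symmetrized remainder. For $M_1$ large, (11) gives
$$[(C_X)]\le c'R^8M_1^3e^{-M_1/(2M_0)}\le(120bM_1^3)^{-1}=\delta/2.$$

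Insert the walk expansions in the means (1). The term of $\omega$ is still localized in $X(\omega)$, because $T$ has range at most $L\le M_0/3$. Then (11) with $k=0$ gives (H2) with $g=O(1)$.

A nonzero term of $\alpha$ with $X(\omega)\not\subset B$ comes from a walk whose cubes meet both $\Lambda^c$ and $\Lambda'$. Such a walk has $(n+2)M_0\ge r_0$. Hence, for $e_0$ small,
$$[(\alpha_X)_{X\not\subset B}]\le O(p_0)\,e^{-r_0/(2M_0)}\le\delta.$$
This proves (H1).

### 4.3 Hypothesis (H3)

By (2), $W$ is affine in the integration variables. Completing the square gives $\langle e^{-W}\rangle=e^{-W^*}$, where
$$W^*=\langle W\rangle-\tfrac12(w_1A,C_\Lambda w_1A)-(\bar\Psi,w_4\Gamma_\Lambda w_3\Psi).$$
Here $\langle W\rangle$ is $W$ evaluated at the means (1). Thus $\tilde\Xi_\Lambda=\langle\chi^*e^E\rangle$, with $E=-V-W+W^*$.

We localize $E$ below. We then multiply each $E_X$ by the indicator that $|A_0|\le2C_1p_0$ on $X\cap\Lambda$. Because of $\chi^*$, this does not change the integral. So in the estimates we may assume $|A_0|\le O(p_0)$ throughout $\Omega$. All the estimates are uniform in such $A_0$.

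*The terms $W$ and $W^*$.* Localize a matrix product by setting $(ff')_Z=\sum f_Xf'_Y$, summed over intersecting $X,Y$ with $X\cup Y=Z$. A given block of $Z$ lies in $X$ or in $Y$. Summing over the other polymer costs a factor $|X|\le2^{|X|}$ or $|Y|\le2^{|Y|}$. Hence
$$[ff']_\rho\le2[f]_{2\rho}[f']_{2\rho}.$$

Every term of $W$ or $W^*$ is a product of at most $k_0$ factors, where $k_0$ is an absolute constant. We use (11) with $\rho=2^{k_0}R$.

- Two factors are fields, each of size $O(\mu_0^{-1}p_0)$.
- At least one factor is the difference of an exact and a local propagator. It contains only walks with $(n+2)M_0\ge r_0/2$.
- All other factors have size $O(1)$.

Therefore
$$[W]+[W^*]\le O(1)\,\mu_0^{-2}p_0^2\,e^{-r_0/(4M_0)}\le e_0$$
for $N$ large, since $r_0$ grows at least quadratically in $N$.

*The counterterm.* Let $G=(-\Delta+\mu_0^2)^{-1}$ and $\hat S_0=(D(0)+m_0)^{-1}$, the latter with antiperiodic boundary conditions. By its definition [D, §2.2], $e_0^{-2}\delta m_0$ is a fixed finite combination of $G(0)$ and sums $\sum_yG(y)\hat S_0(y+v)$ with $v$ bounded. We have the standard bounds
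$$0\le G(y)\le O(1)(1+|y|)^{-1},\qquad|\hat S_0(y)|\le O(1)(1+|y|)^{-2}. \tag{12}$$

Indeed, the $q$-th derivatives of the symbols are $O(|k|^{-d-q})$, with $d=2$ and $d=1$ respectively. By summation by parts, a smooth momentum shell $|k|\sim2^{-j}$ contributes $O(1)2^{-j(3-d)}(1+2^{-j}|y|)^{-4}$. Summing over $j$ gives the upper bounds. Only $G$ has a zero-momentum term, and it is $\ell^{-3}\mu_0^{-2}=O(\ell^{-1})$. Positivity of $G$ is the maximum principle.

In $\sum_yG(y)|\hat S_0(y+v)|$, the range $|y|\le L^N$ contributes $O(N)$. The rest contributes at most $O(L^{-2N})\sum_yG(y)=O(L^{-2N})\mu_0^{-2}=O(1)$. So $\delta m_0=O(e_0^2N)$, and the same holds for the Wick constant $\operatorname{tr}(\delta m_0\hat S_0(0))$.

*The term $V$.* It is a sum over sites, bonds and $L$-cubes. Each term is localized in one block or in two touching blocks, and has degree at most two in the fermions. Apart from the counterterms, each coefficient contains a factor $e^{ie_0(1_{\Omega''}A_0)(\gamma)}-1$, where $\gamma$ is a path of length $O(L)$. This factor is $O(e_0p_0)$.

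Altogether, (H3) holds with $\epsilon=O(1)e_0p_0$.

### 4.4 Hypothesis (H4) and conclusion

Let $\chi_\square$ be the part of $\chi^*$ in $\square$. It lies in $[0,1]$, and it equals $1$ when $|\phi_\square|\le C_1p_0$. Hence
$$R|\chi_\square-1|\le Re^{-\delta C_1^2p_0^2}\,e^{\delta|\phi_\square|^2}. \tag{13}$$
As $e_0\to0$, the prefactor is smaller than any power of $e_0$. This gives (H4).

Theorem B now applies. Every component of $B=(\Lambda')^c$ contains a component of $\Lambda^c$. The only external fields in a polymer $X\subset\Lambda'$ are $\tilde\Psi,\Psi,\tilde A,A$.

Finally, by (11) the map $\Psi\mapsto\tilde\Psi$ has absolute row sums at most some $g'=O(1)$, and we may take $g'\ge1$. Substituting for $\tilde\Psi$ is therefore a contraction from $\|\cdot\|_{g'h_1}$ to $\|\cdot\|_{h_1}$. Running the argument with $g'h_1$ in place of $h_1$ proves Theorem A. ∎

The bounds before this last substitution are bounds in what [D] calls the kernel norm, so we obtain those as well.

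## 5. A corollary: Dimock's second theorem

This section is not needed for Theorem A. For $\Theta\subset\Lambda'$, [D, §4.5] considers
$$Z(t)=\int e^{-V(t)}\prod_{\square\in\Theta}\chi_\square\ d\mu_{\Gamma^{\rm loc}}\,d\mu_{C^{\rm loc}}.$$
Here $V(t)$ is the potential restricted to $\Theta$, with $A_0$ replaced by $tA_0$ and the counterterms multiplied by $t^2$. Apart from the counterterms, it is a sum of bilinears in $\tilde\Psi,\Psi_0$ of range $O(L)$. Their coefficients are bounded multiples of $e^{ite_0A_0(\gamma)}-1$, with $\gamma$ a path of length $O(L)$ in $\Theta$. We assign each term to the blocks containing all the sites it involves.

Let $P_\Theta$ be the $t^2$ coefficient of the formal series for $\log Z(t)$ when the cutoff is omitted.

**Corollary** ([D, Theorem 2]). *We have*
$$Z(1)=\exp\Big(P_\Theta+\sum_{X\cap\Theta\ne\emptyset}E^{**}(X)\Big),\qquad\|E^{**}(X)\|_{h_1}\le O(1)(e_0p_0)^4e^{-\kappa|X|}.$$
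*The bound also holds in the kernel norm, and $E^{**}$ is covariant under block translations inside $\Theta$.*

**Proof.** We use Theorem B with $B=\emptyset$, zero means and $\epsilon=1$. Then (3) is a single exponential. Hypotheses (H1) and (H2) hold as in §4.2, since $\|C-C^{\rm loc}\|\to0$ by (11). Let $J$ denote the second-order Taylor polynomial at $t=0$, evaluated at $t=1$.

Truncate $V(t)$ by indicators as in §4.3. Then (H3) holds for $|t|\le\tau$, where $\tau^{-1}=O(1)e_0p_0$. So $Z(t)=\exp\sum_XE(t,X)$, with $E(t,X)$ holomorphic and bounded by $e^{-\kappa|X|}$. The symmetry $A_0\to-A_0$ makes $E(t,X)$ even in $t$. Cauchy's estimate gives
$$\|E(1,X)-JE(\cdot,X)\|\le2\tau^{-4}e^{-\kappa|X|}.$$

Next replace $V(t)$ by the untruncated polynomial $tV'(0)+\frac12t^2V''(0)$, and $\chi_\square$ by $1+z(\chi_\square-1)$. This interaction is at most quadratic in $A_0$, with coefficients $O(e_0)$. Together with (13), this shows that (H3) and (H4) hold for $|t|\le1$ and $|z|\le e_0^{-4}$. Call the resulting terms $\hat E(t,z,X)$.

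At $z=1$ the functions $F(s)$ of the two constructions agree to second order in $t$. At $z=0$ there is no cutoff. Hence
$$J\hat E(\cdot,1,X)=JE(\cdot,X),\qquad\sum_XJ\hat E(\cdot,0,X)=P_\Theta.$$
By (5) in $z$ and Cauchy's estimate in $t$,
$$\|J\hat E(\cdot,1,X)-J\hat E(\cdot,0,X)\|\le6e_0^4e^{-\kappa|X|}.$$

Thus $E^{**}(X)=E(1,X)-J\hat E(\cdot,0,X)$ gives the stated identity and bound. It vanishes if $X\cap\Theta=\emptyset$, because then $F(s)=1$ for $s$ supported in $X$. It is built by a fixed rule from the data attached to subsets of $X$. For $X\subset\Theta$ these data are independent of $\Theta$ and translation covariant, so $E^{**}(X)$ is too. ∎
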